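\documentclass[11pt]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=2.54cm]{geometry}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\intsymb}[3]{[#1 \ \ #2 \ \ #3]}

\begin{document}

\title{A short proof of the classification of admissible colourings of a tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Turaev-Viro invariants of a triangulated $3$-manifold are sums over
admissible edge colourings, and each such colouring draws a system of disjoint
cycles on the boundary of every tetrahedron. Maria and Spreer showed that this
system consists of vertex links and of parallel copies of a single cycle, which
is described by two coprime integers $i$ and $j$.

We prove their theorem with one linear identity and one computation modulo
$2(i+j)$. The argument gives closed formulae for all multiplicities. The
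classification of loops in the $3$-punctured disk, on which the original proof
rests, follows as a consequence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A practical way of telling two $3$-manifolds apart is to compute an invariant
from their triangulations. The \emph{Turaev-Viro invariants}~\cite{TV} are well
suited to this, since they are finite sums over \emph{admissible colourings} of
the edges. Burton, Maria and Spreer~\cite{BMS} read such a colouring as a
pattern of arcs in the triangles, in the spirit of Haken's normal surface
theory~\cite{Haken}. On the boundary of a tetrahedron the arcs close up into
disjoint cycles.

Maria and Spreer~\cite[Theorem~3]{MS} determined which systems of cycles occur.
Apart from triangles around the vertices, all cycles are parallel, and each
meets the three pairs of opposite edges in $i$, $j$ and $i+j$ points per edge,
with $i$ and $j$ coprime. To prove this they first classify loops in the
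$3$-punctured disk up to isotopy~\cite[Theorem~2]{MS}. They identify the mapping
class group with the braid group, follow its generators through five local
configurations, and then simulate the Euclidean algorithm.

Other approaches are known. That a single cycle has length $3$ or a multiple of
$4$ is a standard fact~\cite{Thompson,Tillmann}. The usual way to the coprime
pair passes to the torus which doubly covers the tetrahedron, branched at the
vertices, and uses the classification of curves there~\cite[Section~2.2]{FM}.
Bachman, Derby-Talbot and Sedgwick~\cite[Section~2]{BDS} obtain the equality of
opposite edge colours from this cover. The closest earlier work is by Baktash,
Gillespie and Crane~\cite[Appendix~B]{BGC}. They take an integer solution of a
$6\times7$ system in triangle and quadrilateral coordinates, extract the
triangles, and arrive at the pattern of colours $d_1$, $d_2$, $d_1+d_2$. Our
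comparison with their appendix is limited to this reduction.

In this article we prove the classification directly, in two steps. Both use the
same choice: cut the boundary of the tetrahedron along the quadrilateral that
avoids the pair of opposite edges of largest total colour. The arc counts at
four corners are then the numbers of vertex links, and subtracting them leaves
the pattern $x$, $y$, $x+y$. For this pattern, the two halves of the boundary
match the points on the quadrilateral by two reflections, whose product is a
rotation. No mapping class group, covering space, induction or result on
isotopy classes is needed, and there is no system of equations whose
solvability has to be established.

We claim no priority for either idea on its own. Splitting off triangles occurs
in~\cite{BGC}. Counting curves as orbits of pairings of points is the method of
Agol, Hass and Thurston~\cite{AHT}. The picture of two reflections is familiar
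from two-bridge links~\cite{Schubert}, and the resulting greatest common divisor
from meanders with two upper rainbows~\cite{KL}. Our contribution is the short
and complete proof obtained by fitting these ideas together. It covers both
classification theorems of~\cite{MS}; the counting bounds and algorithms of that
paper are a separate topic.

\section{Background}
\label{sec:bg}

\subsection{Admissible colourings}

Let $t$ be an abstract tetrahedron with vertices $a,b,c,d$, and let $r\geq3$. A
\emph{colouring} $\phi$ assigns a non-negative integer $\phi_{uv}$ to each edge
$uv$. (These are twice the half-integer colours of~\cite{TV}. A colouring of a
triangulation is pulled back to $t$, so identifications between faces play no
role.) The colouring is \emph{admissible} if, on every face, the three colours
\begin{itemize}
\item have an even sum (\emph{parity condition});
\item satisfy the three \emph{triangle inequalities}; and
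\item have sum at most $2(r-2)$ (\emph{upper bound}).
\end{itemize}
In particular, admissible colours are at most $r-2$. Following~\cite{MS}, we
record $\phi$ in its \emph{intersection symbol}
\[
\begin{bmatrix}
\phi_{ab}&\phi_{bc}&\phi_{ac}\\
\phi_{cd}&\phi_{ad}&\phi_{bd}
\end{bmatrix},
\]
and write only one row when the two rows agree. Opposite edges share a column,
and a cyclic relabelling of $a,b,c$ shifts the columns cyclically.

\subsection{Normal arcs}

A \emph{normal arc} is a segment in a face that joins interior points of two
different edges. It lies \emph{around} the common vertex of these edges. A
\emph{cycle} is a simple closed curve on $\partial t$ made of normal arcs, and a
\emph{system} is a finite union of disjoint cycles. The colouring of a system
counts its points on each edge. Systems are considered up to sliding these
points along the edges without collisions. Disjoint curved arcs that join
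different edges of a face remain disjoint when straightened, so we may draw
systems with curved arcs. A \emph{vertex link} is a cycle of three arcs around
one vertex.

The correspondence between colourings and systems is classical;
see~\cite{BMS,Tillmann}. We include its proof.

\begin{lemma}
\label{lem:arcs}
A colouring $\phi$ belongs to a system if and only if it satisfies the parity
condition and the triangle inequalities. This system $\Gamma(\phi)$ is unique,
and its number of arcs around $u$ in the face $uvw$ is
\begin{equation}
\label{eq:corner}
n_u=\tfrac12(\phi_{uv}+\phi_{uw}-\phi_{vw}).
\end{equation}
\end{lemma}

\begin{proof}
In the face $uvw$, a system satisfies $\phi_{uv}=n_u+n_v$ and the two analogous
equations. Their solution is~\eqref{eq:corner}, and it consists of non-negative
integers exactly under the stated conditions. The corner cut off by an arc
around $u$ can only contain arcs around $u$. So, counting from $u$, the $k$-th
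point of $uv$ is joined to the $k$-th point of $uw$ for $1\leq k\leq n_u$. This
rule determines the system. Conversely, it draws disjoint arcs that use each
point once in each of its two faces, and these close up into cycles.
\qed
\end{proof}

The upper bound says that no face contains more than $r-2$ arcs.

\section{Admissible colourings of tetrahedra and systems of cycles}
\label{sec:main}

By Lemma~\ref{lem:arcs}, to identify $\Gamma(\phi)$ it is enough to exhibit one
system with colouring $\phi$. We first construct the cycles that will be needed,
and then combine them.

\subsection{Classification of colourings}

Call a symbol \emph{primitive} if it is one of
\[
\intsymb{i}{j}{i+j},\qquad \intsymb{i+j}{i}{j},\qquad \intsymb{j}{i+j}{i},
\]
with $i,j\geq0$ and $\gcd(i,j)=1$. Such a symbol satisfies the parity condition
and the triangle inequalities, so it has a system.

\begin{lemma}
\label{lem:connected}
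The system of a primitive symbol is a single cycle.
\end{lemma}

\begin{proof}
After relabelling, the symbol is $\intsymb{i}{j}{n}$ with $n=i+j$. The sides of
the quadrilateral $Q=abcd$ carry $i,j,i,j$ points, and its diagonals $ac$ and
$bd$ carry $n$ points each. Number the points of $Q$ by $1,\dots,2n$ modulo
$2n$, starting from $a$ in the direction of $b$. Thus $a$ lies between the
points $0$ and $1$, and $b$ lies between the points $i$ and $i+1$.

Every face consists of two sides of $Q$ and one diagonal.
By~\eqref{eq:corner}, no arc joins the two sides. Hence the $n$ arcs of the face
join the points on these sides to the points on the diagonal, and they do so in
order because they are disjoint. In particular, every cycle meets $Q$.

The $k$-th point of $ac$, counted from $a$, is therefore joined to the points
$k$ and $1-k$ of $Q$. Likewise, the $k$-th point of $bd$, counted from $b$, is
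joined to $i+k$ and $i+1-k$. So the system connects the points of $Q$ by the two
reflections
\[
k\mapsto 1-k \qquad\text{and}\qquad k\mapsto 2i+1-k \pmod{2n};
\]
see Figure~\ref{fig:reflections}. Their product is the rotation $k\mapsto k+2i$.
As $\gcd(i,n)=1$, it is transitive on the even points, so these all lie on one
cycle. The first reflection connects each odd point to an even one.
\qed
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.25]
\foreach \s in {0,4}{
  \begin{scope}[xshift=\s cm]
    \draw (0,0) circle (1);
    \foreach \lab/\ang in {a/0,b/120,c/180,d/300}{
      \fill (\ang:1) circle (1.3pt);
      \node at (\ang:1.22) {$\lab$};}
    \foreach \lab/\ang in {1/30,2/90,3/150,4/210,5/270,6/330}{
      \node[blue] at (\ang:1.2) {\scriptsize $\lab$};}
  \end{scope}}
\draw (0:1)--(180:1);
\draw[blue,thick] (30:1)--(330:1) (90:1)--(270:1) (150:1)--(210:1);
\begin{scope}[xshift=4cm]
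  \draw (120:1)--(300:1);
  \draw[blue,thick] (90:1)--(150:1) (30:1)--(210:1) (270:1)--(330:1);
\end{scope}
\end{tikzpicture}
\caption{The two halves of $\partial t$ for the symbol $\intsymb{2}{1}{3}$, with
$Q$ drawn as a circle. The cycle visits the points $1,6,5,2,3,4$ in this order.}
\label{fig:reflections}
\end{figure}

We can now prove the main theorem.

\begin{theorem}[Maria and Spreer~{\cite[Theorem~3]{MS}}]
\label{thm:main}
The system of an admissible colouring of $t$ consists of
$m_a,m_b,m_c,m_d\geq0$ links of the vertices $a,b,c,d$, with respective symbols
\[
\begin{bmatrix}1&0&1\\0&1&0\end{bmatrix},\quad
\begin{bmatrix}1&1&0\\0&0&1\end{bmatrix},\quad
\begin{bmatrix}0&1&1\\1&0&0\end{bmatrix},\quad
\begin{bmatrix}0&0&0\\1&1&1\end{bmatrix},
\]
together with $p\geq0$ parallel copies of one cycle with symbol
$\intsymb{i}{j}{i+j}$, $\intsymb{i+j}{i}{j}$ or $\intsymb{j}{i+j}{i}$, where
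$i,j\geq0$ are coprime. Conversely, every choice of these data is realised by a
system, and its colouring is admissible if and only if
\begin{equation}
\label{eq:bound}
p(i+j)+m_a+m_b+m_c+m_d-\min\{m_a,m_b,m_c,m_d\}\leq r-2.
\end{equation}
\end{theorem}

\begin{proof}
Given the data, draw $p$ parallel copies of the cycle from
Lemma~\ref{lem:connected}, and add $m_v$ small links close to each vertex $v$.
This is a system. The face opposite $v$ contains $p(i+j)+\sum_{u\neq v}m_u$
arcs, so the upper bound is~\eqref{eq:bound}. This proves the converse part.

Now let $\phi$ be admissible, and let $s_1,s_2,s_3$ be the column sums of its
symbol. Relabel cyclically so that $s_3=\phi_{ac}+\phi_{bd}$ is the largest. Put
\begin{align*}
m_a&=\tfrac12(\phi_{ab}+\phi_{ad}-\phi_{bd}), &
m_b&=\tfrac12(\phi_{ab}+\phi_{bc}-\phi_{ac}), &
x&=\tfrac12(s_3-s_2),\\
m_c&=\tfrac12(\phi_{bc}+\phi_{cd}-\phi_{bd}), &
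m_d&=\tfrac12(\phi_{ad}+\phi_{cd}-\phi_{ac}), &
y&=\tfrac12(s_3-s_1).
\end{align*}
The $m_v$ are arc counts~\eqref{eq:corner}, hence non-negative integers.
Substituting the definitions gives
\begin{equation}
\label{eq:identity}
\begin{bmatrix}
\phi_{ab}&\phi_{bc}&\phi_{ac}\\
\phi_{cd}&\phi_{ad}&\phi_{bd}
\end{bmatrix}
=
\begin{bmatrix}
m_a+m_b&\ m_b+m_c&\ m_a+m_c\\
m_c+m_d&\ m_a+m_d&\ m_b+m_d
\end{bmatrix}
+
\begin{bmatrix}
x&\ y&\ x+y\\
x&\ y&\ x+y
\end{bmatrix}.
\end{equation}
For instance, $m_a+m_b=\phi_{ab}+\frac12(s_2-s_3)$ and
$m_a+m_c=\frac12(s_1+s_2)-\phi_{bd}=\phi_{ac}-(x+y)$. The other four entries
follow by the symmetries of the quadrilateral $abcd$.

The numbers $x$ and $y$ are integers by~\eqref{eq:identity}, and non-negative by
the choice of $s_3$. Write $(x,y)=p\,(i,j)$ with $i,j\geq0$ coprime, taking
$p=0$ if $x=y=0$. By~\eqref{eq:identity}, the system drawn above for these data
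has colouring $\phi$. By Lemma~\ref{lem:arcs}, it is $\Gamma(\phi)$.
\qed
\end{proof}

The proof gives every multiplicity explicitly. In particular, with $s_3$ the
largest column sum, there are $s_1+s_2-s_3$ vertex links and
$\gcd\bigl(\frac{s_3-s_1}{2},\frac{s_3-s_2}{2}\bigr)$ further cycles.

\subsection{Loops in the punctured disk}

Theorem~\ref{thm:main} is now fully proved. We finish by deducing the statement
about isotopy classes from which it was derived in~\cite{MS}.

The surface $S=\partial t\setminus\{a,b,c,d\}$ is the interior of the
$3$-punctured disk $\disk_3$, with $d$ in the role of the outer boundary. A
\emph{loop} is a simple closed curve in $S$, taken piecewise smooth. It is
\emph{balanced} if it has two vertices of $t$ on each side. The isotopies we
construct can be supported away from the vertices, so they are also isotopies of
$\disk_3$. The next lemma is standard (compare~\cite[Lemma~1]{MS}), and its
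second part uses the axis of an automorphism of a tree~\cite{Serre}.

\begin{lemma}
\label{lem:isotopy}
Every balanced loop is isotopic in $S$ to a cycle. Two cycles are isotopic in
$S$ if and only if they have the same symbol.
\end{lemma}

\begin{proof}
Isotope the loop to be transverse to the edges, with as few crossings as
possible. Being balanced, it does not lie in a face. If one of its arcs in a
face had both ends on the same edge, pushing an innermost such arc across that
edge would remove two crossings. So all arcs join different edges, and
straightening them gives a cycle.

Cycles with the same symbol are isotopic by Lemma~\ref{lem:arcs}. For the
converse, retract $S$ onto the graph $K$ dual to the edges of $t$. A cycle
becomes a closed path in $K$, of length $\ell>0$ say, which never backtracks and
whose edge counts form the symbol. Repeated periodically, this path lifts to a
line $A$ in the universal covering tree of $K$, and the corresponding deck
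transformation $g$ shifts $A$ by $\ell$. A vertex at distance $h$ from $A$ is
moved a distance $\ell+2h$. Hence $g$ determines $A$ and $\ell$, and with them
the closed path up to its starting point. Isotopic cycles, compatibly oriented,
give conjugate deck transformations, and so have the same symbol.
\qed
\end{proof}

\begin{theorem}[Maria and Spreer~{\cite[Theorem~2]{MS}}]
\label{thm:loops}
Taking the symbol of a representing cycle is a bijection from the isotopy
classes of balanced loops in $\disk_3$ to the primitive symbols.
\end{theorem}

\begin{proof}
The map is well defined and injective by Lemma~\ref{lem:isotopy}. The colouring
of a cycle is admissible for large $r$, and vertex links are not balanced. So,
by Theorem~\ref{thm:main}, a balanced cycle has a primitive symbol.

Conversely, a primitive symbol belongs to a cycle by Lemma~\ref{lem:connected}.
The ends of an edge lie on the same side of this cycle exactly when the colour
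of the edge is even. Exactly one of $i$, $j$, $i+j$ is even, so this happens for
precisely one pair of opposite edges. Hence the cycle is balanced.
\qed
\end{proof}

\end{document}
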